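# Lossless Reductions for Online Covering with Predicted Requests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabal Ameli, Sanità and Venzin showed that any $\rho(k)$-competitive online covering algorithm can be made $O(\rho(\eta))$-competitive, where $\eta$ is the error of a predicted request set. We obtain the ratio $(1+\varepsilon)\rho(\eta)+O_\varepsilon(1)$, whose leading coefficient is optimal. For concave $\rho$, the bound extends to two smaller error measures: the error of the best of $N$ predictions, at an optimal *additive* cost of $O(\log N)$, and metric error with outliers. We also determine the exact price of $(1+\lambda)$-consistency. Our reduction runs in polynomial time under a weaker offline assumption than theirs. This gives polynomial-time algorithms for node-weighted Steiner forest and connected facility location, two cases they left open.

## 1. Setting and results

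### Model

An online covering problem has a finite set $E$ of items with nonnegative integer costs $c$, and a finite universe $U$ of requests. Each request is *served* by a nonempty, upward-closed family of subsets of $E$. Distinct requests arrive one at a time, and the algorithm irrevocably buys items to serve each of them. The adversary is oblivious.

Let $X$ be the set of arriving requests and $k=|X|$. Write $\mathrm{opt}(Y)$ for the least cost of serving $Y$, and $\mathrm{OPT}=\mathrm{opt}(X)$.

We are given a possibly randomized online algorithm ALG whose expected cost on any ordering of any set $Y$ is at most $\rho(|Y|)\,\mathrm{opt}(Y)$. Here $\rho:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $\rho(0)=0$. It may also depend on fixed parameters of the instance.

Predictions $P_1,\dots,P_N\subseteq U$ are given in advance, and the error is
$$\eta=\min\{k,\ \min_i|X\triangle P_i|\}.$$
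When $N=1$ we write $P$ for the prediction.

### Previous results

**Jabal Ameli, Sanità and Venzin [1]** prove the ratio $O(\rho(\eta)+1)$ for $N=1$. For polynomial time, their hypothesis yields a $g$-approximation for *partial cover*, the problem of serving a prescribed number of requests. Their analysis then gives $O(\rho(\eta)+g)$ [1, Lemma 1 and Theorem 4]. Among the Steiner variants they list, they obtain polynomial time only for edge-weighted Steiner tree.

**Azar, Panigrahi and Touitou [2]** use the finer *metric error with outliers* $(\Delta,D)$. They obtain cost $O(\log\Delta)\,\mathrm{OPT}+O(D)$ for Steiner tree, Steiner forest and facility location. Their framework needs an online algorithm that is *subset-competitive*, so it does not apply to an arbitrary ALG. As [1] points out, this is why they do not reach the optimal $\log/\log\log$ rate for facility location. Bernardini et al. [3] analyze the same algorithms under a different "cover error", which we do not treat.

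For several predicted request sets, one can run $N$ copies of the algorithm of [1]. Standard ways of combining online algorithms [4, 5] then *multiply* the ratio by $O(\log N)$.

### New results

Let $\mathrm{miss}(P,S)$ be the number of requests in $P$ that $S$ does not serve. Our offline primitive is the bicriteria guarantee introduced in [2].

**Definition.** For $\alpha,\beta\ge1$, an *$(\alpha,\beta)$-oracle* maps a request set $P$ and a budget $L\ge 0$ to a set $\mathcal O(P,L)\subseteq E$ of cost at most $L$, such that
$$\mathrm{miss}(P,\mathcal O(P,L))\le\beta\cdot\mathrm{miss}(P,S)\quad\text{whenever }\alpha\,c(S)\le L .$$

Exhaustive search is always a $(1,1)$-oracle.

**Theorem 1 (main theorem).** Let $0<\varepsilon\le1$, and if $N\ge2$ assume that $\rho$ is concave. From ALG and an $(\alpha,\beta)$-oracle one obtains a randomized online algorithm with competitive ratio at most
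$$(1+\varepsilon)\,\rho(\beta\eta)+C_\varepsilon\,\alpha\,(1+\ln N),$$
where $C_\varepsilon=e^{O(1/\varepsilon)}$ depends only on $\varepsilon$. In particular, with one prediction, every online covering problem admits the ratio $(1+\varepsilon)\rho(\eta)+C_\varepsilon$.

For the second result, let $\mathrm{aug}(x\mid S)$ be the least cost of extending $S$ so that it serves $x$. Call a symmetric function $d:U\times U\to[0,\infty]$ with $d(x,x)=0$ *compatible* if
$$\sum_j \mathrm{aug}(x_j\mid S)\le c(S)+\sum_j d(x_j,y_j)\tag{1}$$
whenever the $y_j$ are distinct requests served by $S$. The usual distances for Steiner problems and facility location are compatible (Section 6).

Following [2], $P$ has *error $(\Delta,D)$* if there is a matching between a subset of $X$ and a subset of $P$, of total length at most $D$, that leaves $\Delta$ elements of $X$ and $P$ unmatched in total. One valid choice is always $(|X\triangle P|,0)$.

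**Theorem 2 (metric error).** Let $N=1$, let $\rho$ be concave and let $d$ be compatible. From ALG and an $(\alpha,\beta)$-oracle one obtains an algorithm whose expected cost is at most
$$(1+\varepsilon)\,\rho(\min\{k,\beta\Delta\})\,\mathrm{OPT}+C_{\varepsilon,\alpha}\,(\mathrm{OPT}+D),$$
simultaneously for all errors $(\Delta,D)$ of $P$.

So subset-competitiveness is unnecessary. For metric facility location we get $O(\log\Delta/\log\log\Delta)\,\mathrm{OPT}+O(D)$ in polynomial time, which improves on both [1] and [2].

An algorithm is *$(1+\lambda)$-consistent* if its expected cost is at most $(1+\lambda)\mathrm{OPT}$ whenever $X=P$.

**Theorem 3 (consistency).** Let $N=1$ and $\lambda>0$, and let $\hat S$ be a given solution serving $P$. There is an algorithm with expected cost at most $(1+\lambda)c(\hat S)$ when $X=P$, and with ratio at most
$$\Big(1+\frac1{2\lambda}\Big)\big((1+\varepsilon)\rho(\beta\eta)+C_\varepsilon\alpha\big)$$
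on all inputs. If $\hat S$ is optimal, the algorithm is $(1+\lambda)$-consistent.

**Theorem 4 (optimality).** The following hold for set cover, even for randomized algorithms with unlimited running time.

* **(a)** For every $\lambda,\zeta>0$ and every integer $r\ge1$, there are an instance admitting an $(r+1)$-competitive algorithm and a prediction $P$ with two properties. Every algorithm has ratio at least $(1-\zeta)r$ on some input. Every $(1+\lambda)$-consistent algorithm has ratio at least $(1+\frac1{2\lambda}-\zeta)r$ on some input.
* **(b)** For every $N$ there are an instance and $N$ predictions such that every algorithm has ratio at least $\frac12\lfloor\log_2N\rfloor$ on some input with $\eta=0$.

Take $\rho(t)=(r+1)\min\{t,1\}$ in (a) and let $r\to\infty$. This shows that the coefficients $1$ and $1+\frac1{2\lambda}$ cannot be lowered, whatever instance-independent additive constant is allowed.

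All our reductions use polynomially many oracle calls, steps of ALG and real-arithmetic operations, which include evaluating and inverting the ratio functions. Theorem 2 also computes $\mathrm{aug}$.

## 2. Guessing a budget without loss

Our algorithms buy all zero-cost items, ignore the requests these serve, and buy nothing else until another request arrives. We may therefore assume $\mathrm{OPT}\ge1$. From now on, a *subsequence* means a subsequence of the requests that are not ignored.

The next lemma shows that we may act as if a suitable offline budget were known. Restarting as the expenses grow is the approach of [1, 2]. Randomly shifted geometric thresholds are classical [6].

**Lemma 5.** Let $(A_L)_{L>0}$ be a family of online algorithms, let $0<\delta\le\frac14$, and put $q=e^{1/\delta}$. There is an online algorithm $W$ with the following property. Suppose that, for the given input, numbers $R,\Lambda\ge0$ satisfy
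$$\mathbb E[\text{cost of }A_L\text{ on }\tau]\le R+L\quad\text{for all }L\ge\Lambda\text{ and all subsequences }\tau.\tag{2}$$
Then
$$\mathbb E[\text{cost of }W]\le(1+7\delta)R+\frac{3q}{\delta}\Lambda+\mathrm{OPT}.$$
The algorithm $W$ does not know $R$ or $\Lambda$.

*Proof.* Draw $u$ uniformly from $[0,1)$ and put $L_j=q^{j+u}$ for $j\in\mathbb Z$. For any nonnegative measurable $\psi$, a change of variables gives
$$\mathbb E\sum_{j\in\mathbb Z}\psi(L_j)=\frac1{\ln q}\int_0^\infty\psi(t)\,\frac{dt}t.\tag{3}$$

The algorithm works in phases $j=0,1,\dots$. Phase $j$ simulates a fresh copy of $A_{\delta L_{j-1}}$ on the remaining input and makes the same purchases. Initial purchases count as part of the copy's first response. If a response would take the copy's total cost above $L_j$, we do not buy it, and we hand the current request to phase $j+1$. A phase with $L_j\ge c(E)$ never ends in this way, so every request is served.

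Fix $u$. Call phase $j$ *early* if $\delta L_{j-1}<\Lambda$. Let $J\ge0$ be the least index that is not early and has $L_J>R$. Phase $j$ costs at most $L_j$, and an early phase has $L_j<q\Lambda/\delta$. So the phases before $J$ cost at most
$$\frac{2q}{\delta}\Lambda+\sum_{j:\,L_j\le R}L_j.\tag{4}$$

For $j\ge J$, let $p_j$ be the probability of reaching phase $j$, and put $z_j=p_j(R+\delta L_{j-1})$. Given the history before phase $j$, the remaining input is fixed, so (2) bounds the expected cost of an uninterrupted run of the copy. Hence phase $j$ has expected cost at most $z_j$. Markov's inequality also gives $p_{j+1}L_j\le z_j$. Therefore
$$z_{j+1}=p_{j+1}(R+\delta L_j)\le z_j\,(R/L_j+\delta).$$
For $j>J$ the last factor is at most $1/q+\delta\le\frac12$. Thus
$$\sum_{j\ge J}z_j\le z_J\,(1+2\delta+2R/L_J),$$
and the factor in parentheses is at most $4$.

By the minimality of $J$, one of three cases holds:

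* $J=0$, so $L_{J-1}\le1$;
* phase $J-1$ is early, so $\delta L_{J-1}<q\Lambda$;
* $L_{J-1}\le R$.

In each case $z_J\le(1+\delta)R+q\Lambda+\delta$. So the phases from $J$ on have expected cost at most
$$(1+\delta)R\,(1+2\delta+2R/L_J)+4q\Lambda+1.\tag{5}$$

Now average over $u$. By (3), the sum in (4) has expectation $\delta R$, and
$$\mathbb E[R/L_J]\le\mathbb E\sum_{j:\,L_j>R}R/L_j\le\delta .$$
The total coefficient of $R$ is at most $\delta+(1+\delta)(1+4\delta)\le1+7\delta$. The other terms add up to at most $3q\Lambda/\delta+\mathrm{OPT}$. ∎

We will use two consequences of the definition of an oracle.

**Lemma 6.**

* **(a)** If $L\ge\alpha\,\mathrm{OPT}$, then $\mathcal O(P,L)$ fails to serve at most $\min\{k,\beta|X\triangle P|\}$ requests of $X$.
* **(b)** With polynomially many oracle calls, any set $Y$ can be served at cost at most $\alpha\,\mathrm{opt}(Y)$.

*Proof.* (a) An optimal solution for $X$ misses at most $|P\setminus X|$ requests of $P$. So $\mathcal O(P,L)$ misses at most $\beta|P\setminus X|+|X\setminus P|$ requests of $X$.

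(b) The set $\mathcal O(Y,\alpha B)$ serves all of $Y$ for every integer $B\ge\mathrm{opt}(Y)$. Binary search finds a successful $B$ such that $B=0$ or $B-1$ fails. Then $B\le\mathrm{opt}(Y)$. ∎

**Proof of Theorem 1 for $N=1$.** Let $A_L$ buy $\mathcal O(P,L)$ and pass to ALG exactly the requests that this set does not serve. By Lemma 6(a), condition (2) holds with $R=\rho(\beta\eta)\mathrm{OPT}$ and $\Lambda=\alpha\,\mathrm{OPT}$. Apply Lemma 5 with $\delta=\varepsilon/7$. ∎

**Remark 7.** For this family, (2) also holds with $R=\rho(k)\mathrm{OPT}$ and $\Lambda=0$. So the same algorithm always has ratio at most $(1+\varepsilon)\rho(k)+1$. Moreover, $|P|\ge2k$ forces $\eta=k$. Hence, if $\alpha=\alpha(|P|)$ grows with the size of the prediction, it can be replaced by $\alpha(2k)$ in the bound.

## 3. Many predictions

We now prove Theorem 1 for $N\ge2$. We treat the predictions as experts and switch between them rarely, using the "shrinking dartboard" rule of Geulen, Vöcking and Winkler [7]; see also [8]. The right switching rate depends on the unknown error. We therefore retune it in stages, and give later stages smaller budgets so that the total switching cost converges.

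Fix $0<\delta\le\frac14$ and put $h=1+\ln N$.

### Preparing ALG

Let $K$ be the largest integer in $[0,|U|]$ with $\alpha K\le\delta\rho(K)$. Let ALG′ serve its first $K$ requests separately, using Lemma 6(b), and pass the rest to ALG.

By concavity, $\rho(t)/t$ is nonincreasing. On $j\le K$ requests, ALG′ therefore has ratio at most $\alpha j\le\delta\rho(j)$. On $j>K$ requests its ratio is at most $\alpha K+\rho(j)\le(1+\delta)\rho(j)$, and $\rho(j)<\alpha j/\delta$. So its ratio is bounded by
$$\varphi(t)=(1+\delta)\min\{\alpha t/\delta,\ \rho(t)\}+t/|U|.$$
This function is continuous, concave, strictly increasing and unbounded, with $\varphi(0)=0$. It satisfies
$$\varphi(t)\le2\alpha t/\delta\ \text{ for all }t,\qquad \varphi(t)\le(1+\delta)\rho(t)+1\ \text{ for }t\le|U|.\tag{6}$$

### The algorithm $A_L$

For $\ell\ge1$, define $s_\ell$ by $\varphi(s_\ell)=\alpha h(1+\delta)^\ell$. Concavity gives $s_{\ell+1}\ge(1+\delta)s_\ell$. Let $\ell_{\max}$ be the first index with $s_\ell\ge|U|$. Put
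$$b=\frac{\delta^2L}{10h},\qquad T_{i,\ell}=\bigcup_{j=\ell}^{\ell_{\max}}\mathcal O(P_i,\,b/j^3),\qquad \gamma_\ell=\min\Big\{\delta,\ \frac{h}{\delta^2s_\ell}\Big\}.$$
Then $c(T_{i,\ell})\le2b/\ell^2$.

Stages and errors are defined recursively. The *stage* of an arriving request is the least $\ell$ such that some expert has erred at most $s_\ell$ times on all previous requests. Expert $i$ *errs* on the request if $T_{i,\ell}$ does not serve it. Stages never decrease, and neither stages nor errors depend on any random choice.

When stage $\ell$ begins, set all weights $w_i$ to $1$, choose a *current* expert $i$ uniformly, and buy $T_{i,\ell}$. Process each request of the stage as follows.

1. If the current expert errs, forward the request to ALG′. One copy of ALG′ is used for all stages.
2. Multiply the weight of every erring expert by $1-\gamma_\ell$.
3. If the current expert erred, then with probability $\gamma_\ell$ draw a new current expert $i$ in proportion to the new weights, and buy $T_{i,\ell}$.

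### One stage

Write $\gamma=\gamma_\ell$ and $w=\sum_iw_i$. We claim that the current expert is always $i$ with probability $w_i/w$. Suppose this holds before a request, and let $f$ be the probability that the current expert errs on it. The new weights have total $w'=(1-\gamma f)w$. Afterwards, expert $i$ is current with probability
$$\frac{w_i'}{w}+\gamma f\,\frac{w_i'}{w'}=\frac{w_i'}{w'},$$
which proves the claim.

Let $F_\ell$ be the expected number of requests forwarded in stage $\ell$; it is the sum of the values $f$. Let $\mu_\ell$ be the least number of errors made by any expert during the stage. The final total weight lies between $(1-\gamma)^{\mu_\ell}$ and $Ne^{-\gamma F_\ell}$. Since $-\ln(1-\gamma)\le\gamma/(1-\gamma)\le(1+2\delta)\gamma$, we get
$$F_\ell\le h/\gamma_\ell+(1+2\delta)\mu_\ell.\tag{7}$$

### Cost of the offline solutions

Before the last request of stage $\ell$, some expert had erred at most $s_\ell$ times. So $\mu_\ell\le s_\ell+1$. By (7), the expected number of sets $T_{i,\ell}$ bought in the stage is at most
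$$1+\gamma_\ell F_\ell\le1+h+2\gamma_\ell(s_\ell+1)\le3h/\delta^2 .$$
Their expected cost over all stages is at most
$$\sum_{\ell\ge1}\frac{3h}{\delta^2}\cdot\frac{2b}{\ell^2}=\frac{\pi^2hb}{\delta^2}\le L .$$

### Cost of the forwarded requests

Let $P_{i^*}$ be a best prediction, and put $m=\min\{k,\beta|X\triangle P_{i^*}|\}\le\beta\eta$. Let $\ell^*$ be the first index with $s_{\ell^*}\ge m$. Suppose that
$$L\ge\Lambda:=10\,\alpha h\,(\ell^*)^3\,\mathrm{OPT}/\delta^2 ,$$
and run $A_L$ on any subsequence.

By Lemma 6(a), the set $\mathcal O(P_{i^*},b/(\ell^*)^3)$ misses at most $m$ requests of $X$. It is contained in $T_{i^*,\ell}$ for every $\ell\le\ell^*$. By induction over the requests, expert $i^*$ errs at most $m$ times in total and the stage never exceeds $\ell^*$. In particular, $\sum_\ell\mu_\ell\le m\le s_{\ell^*}$.

We also have $h/\gamma_\ell\le h/\delta+\delta^2s_\ell$ and $\sum_{\ell\le\ell^*}s_\ell\le2s_{\ell^*}/\delta$. Summing (7) gives
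$$\sum_\ell F_\ell\le(1+4\delta)s_{\ell^*}+\ell^*h/\delta .$$

The forwarded sequence is independent of the coins of ALG′. By Jensen's inequality, ALG′ has expected cost at most $\varphi(\sum_\ell F_\ell)\,\mathrm{OPT}$. Put $V=\varphi(s_{\ell^*})=\alpha h(1+\delta)^{\ell^*}$. By concavity and (6), this cost is at most
$$R:=\big((1+4\delta)V+2\alpha h\ell^*/\delta^2\big)\,\mathrm{OPT}.$$
Thus (2) holds.

### Conclusion

Lemma 5 gives a ratio of at most
$$(1+7\delta)(1+4\delta)V+C\alpha h(\ell^*)^3,\qquad C=e^{O(1/\delta)} .$$
There is a constant $C'=e^{O(1/\delta)}$ with $C\ell^3\le\delta(1+\delta)^\ell+C'$ for all $\ell\ge1$. So the ratio is at most $(1+O(\delta))V+C'\alpha h$.

The minimality of $\ell^*$ gives $V\le(1+\delta)\max\{\varphi(m),\alpha h\}$. By (6), $\varphi(m)\le(1+\delta)\rho(\beta\eta)+1$. Taking $\delta$ to be a small constant multiple of $\varepsilon$ proves Theorem 1. ∎

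## 4. Metric error

When predictions are slightly misplaced, an offline solution for $P$ may serve none of the actual requests, even though most of them are cheap to add. We must decide online which requests to add directly and which to pass to ALG, without knowing $\Delta$ or $D$. The next lemma does this, and takes the place of subset-competitiveness.

In this section put $\varphi(t)=\rho(t)+t/|U|$. It is concave, strictly increasing and unbounded.

**Lemma 8.** Let $0<\delta\le\frac14$, $Q=(e\alpha)^{1/\delta}$ and $K=2\alpha Q/\delta$. Suppose that each request $x$ comes with an offer to serve it at a price $p(x)\ge0$ fixed in advance. There is an online algorithm whose expected cost on any subsequence $\tau$ is at most
$$(1+\delta)^2\varphi(|Z|)\,\mathrm{OPT}+K\sum_{x\in\tau\setminus Z}p(x)$$
for every $Z\subseteq X$.

*Proof.* Let $X_t$ consist of the first $t$ requests of $\tau$. Approximate each $\mathrm{opt}(X_t)$ by Lemma 6(b), divide by $\alpha$, and take running maxima. This gives a positive nondecreasing sequence with
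$$o_t\le\mathrm{opt}(X_t)\le\alpha\,o_t .$$
Draw $u$ uniformly from $[0,1)$ and put $\theta_j=Q^{j+u}$ for $j\in\mathbb Z$. *Epoch* $j$ consists of the times $t$ with $\theta_j\le o_t<\theta_{j+1}$.

In epoch $j$, use a fresh copy of ALG, a real counter $v$ starting at $0$, and the scale $w=\delta\theta_j$. Handle a request $x$ as follows.

* If $p(x)\ge w\,(\varphi(v+1)-\varphi(v))$, forward $x$ to ALG and increase $v$ by $1$.
* Otherwise, pay $p(x)$ and increase $v$ so that $w\varphi(v)$ grows by exactly $p(x)$.

In both cases $v$ grows by at most $1$, and $\varphi(v)$ grows by at most $p(x)/w$.

The requests of $Z$ move $v$ across disjoint intervals of total length at most $|Z|$. By concavity, sliding these intervals towards the origin can only increase the growth of $\varphi$ on them. So they raise $\varphi(v)$ by at most $\varphi(|Z|)$ in total. Let $D_j$ be the total price of the epoch's requests outside $Z$. At the end of the epoch,
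$$\varphi(v)\le\varphi(|Z|)+D_j/w .$$

Let $B_j$ be the value of $\mathrm{opt}(X_t)$ at the last time of the epoch, so that $\theta_j\le B_j\le\alpha\theta_{j+1}$. At most $v$ requests were forwarded, and they were chosen independently of ALG's coins. The direct payments total at most $w\varphi(v)$. So, given $u$, the epoch has expected cost at most
$$(B_j+w)\varphi(v)\le(1+\delta)B_j\,\varphi(v)\le(1+\delta)B_j\,\varphi(|Z|)+KD_j .$$

The last epoch has $B_j\le\mathrm{OPT}$. Every other nonempty epoch has $\theta_{j+1}\le\mathrm{OPT}$ and $B_j\le\min\{\mathrm{OPT},\alpha\theta_{j+1}\}$. By (3), with $Q$ in place of $q$,
$$\mathbb E\sum_jB_j\le\mathrm{OPT}+\frac1{\ln Q}\int_0^{\mathrm{OPT}}\min\{\mathrm{OPT},\alpha t\}\frac{dt}t=\Big(1+\frac{1+\ln\alpha}{\ln Q}\Big)\mathrm{OPT}=(1+\delta)\mathrm{OPT}.$$
Summing over the epochs proves the lemma. ∎

**Proof of Theorem 2.** Let $A_L$ buy $T=\mathcal O(P,L/(K+1))$ and run the algorithm of Lemma 8 with $p(x)=\mathrm{aug}(x\mid T)$.

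Fix a matching that witnesses the error $(\Delta,D)$. Say it leaves $\Delta_X$ elements of $X$ and $\Delta_P$ elements of $P$ unmatched. Applying (1) to an optimal solution for $X$ shows that the matched part of $P$ can be served at cost at most $2\,\mathrm{OPT}+D$. Hence, if
$$L\ge\Lambda:=(K+1)\,\alpha\,(2\,\mathrm{OPT}+D),$$
then $T$ misses at most $\beta\Delta_P$ requests of $P$.

Let $Z$ consist of the requests of $X$ that are unmatched or whose partner is missed by $T$. Then
$$|Z|\le\min\{k,\ \Delta_X+\beta\Delta_P\}\le m:=\min\{k,\beta\Delta\}.$$
Applying (1) to $T$ gives $\sum_{x\in X\setminus Z}p(x)\le c(T)+D$. By Lemma 8, the expected cost of $A_L$ on any subsequence is at most
$$(K+1)\,c(T)+(1+\delta)^2(\rho(m)+1)\,\mathrm{OPT}+KD .$$
The first term is at most $L$. So (2) holds with $R$ equal to the sum of the other two terms. Apply Lemma 5, with $\delta$ a small constant multiple of $\varepsilon$. The algorithm does not depend on the matching, so the bound holds for all errors at once. ∎

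## 5. The price of consistency, and lower bounds

**Proof of Theorem 3.** We use a random threshold, as in ski rental. Let $\hat c=c(\hat S)$ and draw $\theta$ uniformly from $[0,2\lambda\hat c]$. Independently, simulate the algorithm $W$ of Theorem 1 on the whole input.

Copy the purchases of $W$ while its total cost is at most $\theta$. At the first request where its cost would exceed $\theta$, buy $\hat S$ instead. From that request on, whenever the current request lies outside $P$, buy everything that $W$ has bought so far.

If $X=P$, the cost is at most $\theta+\hat c$, which has expectation $(1+\lambda)\hat c$. In general, if $W$ has final cost $w$, our cost is at most $w+\hat c\cdot\mathbf 1[\theta<w]$. Its expectation over $\theta$ is at most $w+w/(2\lambda)$. ∎

**Proof of Theorem 4(a).** Let $M$ and $H$ be large integers, and put $\Gamma=\lceil rH/(2\lambda)\rceil$ and $\xi=r^2/M$.

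*The instance.* Take $H+\Gamma$ disjoint complete $M$-ary trees of depth $2r$. The elements are their non-root nodes. The prediction $P$ consists of all elements of depth at most $r$. The sets are:

* for each leaf, a *path set* of cost $1$, containing the elements on its root path;
* for each tree, a *master set* of cost $r$, containing all its elements;
* one *global set* of cost $\Gamma$, equal to $P$.

*An $(r+1)$-competitive algorithm.* On request $x$, buy the global set if $x\in P$ and at least $\Gamma$ trees have been touched, counting the tree of $x$. Otherwise buy the master set of that tree.

Suppose $g$ trees are touched, and $g'$ of them receive a request outside $P$. Then $\mathrm{OPT}\ge\min\{g,\Gamma+g'\}$, and the algorithm buys at most that many master sets. It buys the global set only if $g\ge\Gamma$, in which case $\mathrm{OPT}\ge\Gamma$. So its cost is at most $(r+1)\mathrm{OPT}$.

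*The inputs.* Choose an independent uniform root-to-leaf path in each of the first $H$ trees. Split each path into a top block and a bottom block of $r$ elements each. A block is always requested from the top down.

* For $1\le g\le H$, the input $\sigma_g$ consists of top blocks $1,\dots,g$, followed by bottom blocks $1,\dots,g$. Its optimum is at most $g$.
* The input $\sigma^*$ consists of all $H$ top blocks, followed by the rest of $P$. Here $X=P$, and the optimum is at most $\Gamma$.

*Claim.* Fix any algorithm and any block. With probability at least $1-\xi$, by the end of the block either the algorithm has spent at least $r$ on sets of that tree, or the block is a top block and the algorithm owns the global set.

To see this, call a request *lucky* if, just before it arrives, the algorithm owns fewer than $r$ path sets of the tree and one of them contains the request. Given the past, each request is a uniformly random child of the previous node on its path. So it is lucky with probability at most $r/M$. With probability at least $1-\xi$, no request of the block is lucky.

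In that event, suppose the conclusion fails. Then throughout the block the algorithm owns fewer than $r$ path sets of the tree, and no other set that meets the block. Each of the $r$ requests is therefore uncovered on arrival and forces a new path set. This is a contradiction, and the claim follows.

Now suppose the algorithm has ratio at most $sr$ on every input. Let $f_g$ be the probability that it owns the global set after top block $g$. This probability is the same for $\sigma_g$ and $\sigma^*$, since they agree up to that point. Applying the claim to the bottom blocks of $\sigma_g$ gives $srg\ge(1-\xi)rg+\Gamma f_g$. That is,
$$0\le f_g\le(s-1+\xi)\,rg/\Gamma.\tag{8}$$
In particular $s\ge1-\xi$, which proves the first assertion for large $M$.

On $\sigma^*$, the algorithm spends at least $\Gamma$ in total on the global set and the last $\Gamma$ trees. By the claim, it spends at least $r$ in tree $g\le H$ with probability at least $1-\xi-f_g$. So $(1+\lambda)$-consistency implies
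$$\lambda\Gamma\ge r\sum_{g=1}^H(1-\xi-f_g).$$
Put $y=rH/\Gamma$ and use (8) to obtain
$$\lambda\ge(1-\xi)\,y-(s-1+\xi)\,\frac{y^2}2\Big(1+\frac1H\Big).$$
As $M,H\to\infty$ we have $\xi\to0$ and $y\to2\lambda$. Hence $s\ge1+\frac1{2\lambda}-o(1)$, which proves the second assertion. ∎

**Proof of Theorem 4(b).** This is the standard halving construction. The elements are the nodes of a complete binary tree of depth $n=\lfloor\log_2N\rfloor$. The root-to-leaf paths are both the sets, each of cost $1$, and the predictions. Request a uniformly random path from the top down. Then $\eta=0$ and $\mathrm{OPT}=1$.

After the request at depth $j<n$, pick a purchased path through the requested node. With probability $\frac12$ it avoids the next request. Paths abandoned at different depths are distinct, so the expected cost is at least $n/2$. ∎

## 6. Polynomial-time consequences

### Constructing oracles

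A $g$-approximation for partial cover gives a $(g,1)$-oracle. Try every number of requests to serve, and among the solutions of cost at most $L$ return the one with fewest misses. Together with Remark 7, this shows that Theorem 1 strengthens both main theorems of [1].

Partial cover can be much harder than ordinary covering. For Steiner forest it is related to densest $k$-subgraph [9]. An oracle, however, needs only an ordinary LP-based approximation.

Call $C\subseteq E$ a *cut for $x$* if it meets every solution that serves $x$. Let $\mathrm{LP}(Y)$ be the minimum of $c\cdot z$ over all $z\ge0$ such that $z(C)\ge1$ for every cut $C$ of every $x\in Y$.

**Lemma 9.** Suppose that minimum-weight cuts can be found in polynomial time, and that any $Y$ can be served in polynomial time at cost at most $a\cdot\mathrm{LP}(Y)$. Then for every $\kappa\in(0,1)$ there is a polynomial-time $(a/\kappa,\ 1/(1-\kappa))$-oracle.

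*Proof.* We use threshold rounding, as in [10]. With the ellipsoid method, minimize $\sum_{x\in P}(1-y_x)$ subject to
$$0\le y\le1,\qquad z\ge0,\qquad c\cdot z\le\kappa L/a,\qquad z(C)\ge y_x\ \text{ for every }x\in P\text{ and every cut }C\text{ for }x .$$
Let $Y=\{x:y_x\ge\kappa\}$. The vector $z/\kappa$ is feasible for $\mathrm{LP}(Y)$, so we can serve $Y$ at cost at most $L$.

If $(a/\kappa)\,c(S)\le L$, then $S$ gives a feasible point of value $\mathrm{miss}(P,S)$. Each $x\in P\setminus Y$ contributes more than $1-\kappa$ to the optimal value. Hence $|P\setminus Y|\le\mathrm{miss}(P,S)/(1-\kappa)$. ∎

### Applications

For the problems below, this LP is equivalent to the standard relaxation, and its cuts are found directly or by a minimum-cut computation. In facility location the items are the facilities and the client–facility links. In the rooted connected version, the tree edges are also items. We use these known guarantees relative to the LP:

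* $a=O(\log|Y|)$ for set cover and non-metric facility location (greedy, [11]) and for node-weighted Steiner forest [12];
* $a=O(1)$ for Steiner forest [13], metric facility location [14] and connected facility location [15].

Theorem 1 and Lemma 9 with $\kappa=\frac12$ give the following polynomial-time ratios. Here $p=\max_i|P_i|$, $m$ is the number of sets or facilities, and $n$ is the number of vertices. Logarithms are truncated below at $1$. Each listed online ratio has a concave upper bound of the same order.

| Problem | Known online ratio | New ratio with $N$ predictions |
|---|---|---|
| Set cover, non-metric facility location | $O(\log k\log m)$ [16] | $O(\log\eta\log m+\log p\log N)$ |
| Steiner tree and forest | $O(\log k)$ [17] | $O(\log\eta+\log N)$ |
| Metric facility location | $O(\frac{\log k}{\log\log k})$ [18] | $O(\frac{\log\eta}{\log\log\eta}+\log N)$ |
| Connected facility location | $O(\log k)$ [19] | $O(\log\eta+\log N)$ |
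| Node-weighted Steiner forest | $O(\log k\log n)$ [20] | $O((\log\eta+\log N)\log n)$ |

For the last two rows, polynomial time was left open in [1] even for $N=1$.

To apply Theorem 2 we check (1). For edge-weighted Steiner tree and forest, join the terminals of $x_j$ to the corresponding terminals of $y_j$ by shortest paths. For metric or connected facility location, link client $x_j$ to the facility that $y_j$ uses in $S$. This costs at most $d(x_j,y_j)$ plus the cost of the link of $y_j$. These links are distinct items of $S$, so (1) holds. In each case $\mathrm{aug}$ is a shortest-path computation.

Theorem 2 therefore gives polynomial-time algorithms of cost
$$O\Big(\frac{\log\Delta}{\log\log\Delta}\Big)\mathrm{OPT}+O(D)\qquad\text{and}\qquad O(\log\Delta)\,\mathrm{OPT}+O(D)$$
for metric and connected facility location, respectively. Both dependences on $\Delta$ are optimal: take $P=\emptyset$ and apply the online lower bounds [18, 19].

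### Open questions

We do not know whether $C_\varepsilon$ can be made polynomial in $1/\varepsilon$. We have also not combined Theorem 2 with many predictions.
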